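\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tp}{^{\mathsf T}}

\begin{document}

\title[Chowla's problem for irrational binary forms]{Multiplicative functions and Chowla's problem for irrational binary quadratic forms}
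\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chowla's problem asks for cancellation in the Liouville function along the values of a polynomial. We solve it for the integer parts of a real binary quadratic form, definite or indefinite, whose coefficients satisfy a Diophantine condition. The form $x^2+\sqrt2\,y^2$ is an example. More generally, every multiplicative function bounded by one has the same average on these values as on the integers. It follows that their largest prime factor obeys Dickman's law, and that every large real number is arbitrarily close to the sum of a value of the form and a smooth number. In two variables these questions lie exactly on the square-root barrier of the Davenport--Heilbronn method. We pass the barrier by showing that the theta sum of the form is asymptotically orthogonal to its rational translates and to most of its rational dilates. The proof applies Ratner's theorem to a product of two metaplectic quotients, and derives the required control of the cusp from the work of Eskin, Margulis and Mozes.
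\end{abstract}

\maketitle

\section{Introduction}

\subsection{Chowla's problem for real quadratic forms}

Let $\lambda$ and $\mu$ be the Liouville and M\"obius functions, extended to even functions on $\Z$ that vanish at $0$. Chowla \cite{Chowla} conjectured that $\lambda$ has mean zero along any integer polynomial that is not a constant multiple of a square. For integral binary forms this is known in degree at most three, see Helfgott \cite{Helfgott}, and for certain products of linear and quadratic forms, see Frantzikinakis and Host \cite{FH}. We refer to \cite{GMPP} for recent work on quadratic polynomials. The case of an integral binary quadratic form goes back to de la Vall\'ee Poussin and Hecke. Its values are essentially norms of ideals, so the question reduces to one about $L$-functions.

We study the same question for the integer parts of a form with real coefficients,
\begin{equation}
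Q(y)=yAy\tp,\qquad y\in\R^2,
\end{equation}
where vectors are rows and $A$ is an invertible real symmetric matrix. The values of an irrational form have no multiplicative structure, and no Euler product is available. The linear analogue concerns Beatty sequences and is well understood; see G\"ulo\u{g}lu and Nevans \cite{GN}, and Ter\"av\"ainen and Walker \cite{TW} for correlations. To our knowledge, cancellation in $\lambda(\lfloor Q(m)\rfloor)$ has not been established for any explicit form that is not proportional to a rational one.

Two is the critical number of variables. For an irrational positive definite form in three or more variables, the quantitative Oppenheim theorem \cite{EMM98} implies that almost all unit intervals contain asymptotically the expected number of values. Every bounded sequence then has the expected average along the integer parts, whether or not it is multiplicative. In two variables a unit interval contains a bounded number of values on average. If $Q$ is definite and $\det A$ is large, most integers are not of the form $\lfloor Q(m)\rfloor$ at all, so the arithmetic of the sequence has to be used.

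We call $Q$ \emph{Diophantine} if there are $c,\kappa>0$ such that
\begin{equation}\label{eq:dioph}
\|tA-B\|\geq c\|B\|^{-\kappa}
\end{equation}
for all $t\in\R$ and all nonzero symmetric integer matrices $B$. This holds as soon as the ratio of two coefficients of $Q$ is irrational and not a Liouville number. In particular it holds for almost every form, and for every form with algebraic coefficients that is not proportional to a rational form.

\begin{thm}\label{thm:main}
Let $Q$ be Diophantine, and let $\cB\subset\R^2$ be a bounded set whose boundary has measure zero. Then, as $R\to\infty$,
\begin{equation}
\sum_{m\in\Z^2\cap R\cB}\lambda(\lfloor Q(m)\rfloor)=o(R^2),\qquad
\sum_{m\in\Z^2\cap R\cB}\mu(\lfloor Q(m)\rfloor)=o(R^2).
\end{equation}
\end{thm}

\subsection{A Diophantine inequality with multiplicative weights}

Theorem \ref{thm:main} is a case of an asymptotic formula which is uniform in the multiplicative function and in a shift as large as the values themselves. Let $\cM$ be the set of functions $f:\Z\to\C$ with $|f|\leq1$ and
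\[
f(ab)=f(a)f(b)\qquad\text{whenever } a\geq1,\ b\in\Z,\ \gcd(a,b)=1.
\]
For a bounded interval $J$ and $h\in\R$ put
\begin{equation}
\cN_R(f,h)=\sum_{m\in\Z^2\cap R\cB}\ \sum_{n\in\Z}f(n)\mathbf 1_J(Q(m)+h-n).
\end{equation}
The choice $J=[0,1)$ gives the sum of $f(\lfloor Q(m)+h\rfloor)$.

\begin{thm}\label{thm:main2}
Let $Q$ and $\cB$ be as in Theorem \ref{thm:main}, and fix $J$ and $C>0$. Then
\begin{equation}\label{eq:main2}
\cN_R(f,h)=\sum_{n\in\Z}f(n)\int_{R\cB}\mathbf 1_J(Q(y)+h-n)\dd y+o(R^2)
\end{equation}
as $R\to\infty$, uniformly for $f\in\cM$ and $|h|\leq CR^2$.
\end{thm}

If $Q$ is positive definite, it maps Lebesgue measure on $\R^2$ to $\pi/\sqrt{\det A}$ times Lebesgue measure on $[0,\infty)$. In this case \eqref{eq:main2} gives
\begin{equation}\label{eq:definite}
\sum_{Q(m)\leq X}f(\lfloor Q(m)\rfloor)=\frac{\pi}{\sqrt{\det A}}\sum_{1\leq n\leq X}f(n)+o(X).
\end{equation}
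Since $f$ may depend on $X$, we can take it to be the indicator function of the positive integers that are $X^{1/u}$-smooth, that is, free of prime factors above $X^{1/u}$. There are $(\varrho(u)+o(1))X$ such integers up to $X$, where $\varrho$ is Dickman's function.

\begin{cor}\label{cor:smooth}
Let $Q$ be positive definite and Diophantine, and fix $u\geq1$ and $\epsilon>0$.
\begin{enumerate}
\item[(i)] Among the $m\in\Z^2$ with $Q(m)\leq X$, the proportion for which $\lfloor Q(m)\rfloor$ is $X^{1/u}$-smooth tends to $\varrho(u)$.
\item[(ii)] As the real number $X$ tends to infinity, the inequality
\begin{equation}\label{eq:HL}
|Q(m)+n-X|<\epsilon
\end{equation}
has $\big(2\pi\epsilon\varrho(u)/\sqrt{\det A}+o(1)\big)X$ solutions with $m\in\Z^2$ and $n$ a positive $X^{1/u}$-smooth integer.
\end{enumerate}
\end{cor}

Part (i) is \eqref{eq:definite}. For part (ii), apply Theorem \ref{thm:main2} to $-Q$ with $h=R^2=X$, $J=(-\epsilon,\epsilon)$ and $\cB=\{Q\leq2\}$. Comparing two values of $u$, we also find that for every $\delta>0$ a positive proportion of the solutions of \eqref{eq:HL} have $n$ divisible by a prime larger than $X^{1-\delta}$.

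With $n$ prime, \eqref{eq:HL} is the real analogue of the Hardy--Littlewood problem solved by Linnik \cite{Linnik}. Our results do not reach this case. The proof also gives no rate of convergence, and it does not cover irrational forms that violate \eqref{eq:dioph}.

\subsection{Correlations of theta sums}

Write $\e(z)=\exp(2\pi\mathrm iz)$. For $F\in C_c^\infty(\R^2)$ consider the theta sum, its continuous model and their difference,
\begin{equation}
\begin{gathered}
S_R(\xi)=\sum_{m\in\Z^2}F(m/R)\e(\xi Q(m)),\qquad
I_R(\xi)=\int_{\R^2}F(y/R)\e(\xi Q(y))\dd y,\\
D_R(\xi)=S_R(\xi)-I_R(\xi).
\end{gathered}
\end{equation}
After smoothing, the error term in \eqref{eq:main2} is an integral of $D_R$ against an exponential sum with coefficients $f(n)$. Both factors are of size $R$ in mean square. The Cauchy--Schwarz inequality therefore yields $O(R^2)$, which is the size of the main term. To do better we use the orthogonality criterion of K\'atai \cite{Katai} and Bourgain, Sarnak and Ziegler \cite{BSZ}, which extends an argument of Daboussi. It removes $f$ and leaves the correlations of $D_R(\xi)$ with $D_R(r\xi+s)$ for rational $r$ and $s$.

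Call $r\in\Q^\times$ a \emph{multiplier} of $Q$ if $Q(yM)=rQ(y)$ identically for some $M\in\GL(2,\Q)$. If $r=1$, call $M$ a \emph{rational isometry}. We say that $F\in C_c^\infty(\R^2)$ is \emph{admissible} if $Q$ has no zero on $\supp F$, and $\supp F$ is disjoint from $(\supp F)M$ for every rational isometry $M\neq1$. By Lemma \ref{lem:similar} below, there are at most four rational isometries, and the multipliers lie in at most two square classes.

\begin{thm}\label{thm:corr}
Let $Q$ be Diophantine, $F$ admissible, $r\in\Q_{>0}$ and $s\in\Q$. There is a constant $b(r,s)$ such that, for every $w\in C_c(\R)$,
\begin{equation}\label{eq:corr}
\frac1{R^2}\int_\R w(\xi)D_R(\xi)\overline{D_R(r\xi+s)}\,\e(\tau\xi)\dd\xi
=b(r,s)\int_\R w(\xi)\e(\tau\xi)\dd\xi+o(1)
\end{equation}
as $R\to\infty$, uniformly in $\tau\in\R$. We have $b(1,0)=\|F\|_2^2$. If $s\neq0$, or if $r$ is not a multiplier of $Q$, then $b(r,s)=0$.
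\end{thm}

The representation of such integrals as unipotent averages of theta functions is taken from Marklof \cite{Marklof}. It is also used by G\"otze \cite{Goetze}, by Buterus, G\"otze, Hille and Margulis \cite{BGHM}, and, on products of quotients, by Kim, Marklof and Welsh \cite{KMW}. The case $s=\tau=0$ of Theorem \ref{thm:corr} is a reformulation of the theorem of Eskin, Margulis and Mozes \cite{EMM05} on forms of signature $(2,2)$. The uniformity in $\tau$ comes from Venkatesh's form of van der Corput's inequality \cite{Venkatesh}.

The main new point is the vanishing for $s\neq0$. A rational translation of $\xi$ moves the base point of the orbit by an irrational unipotent element. This forces the orbit closure to be invariant under a unipotent group that acts on the second theta function alone.

In Section \ref{sec:asymp} we deduce Theorems \ref{thm:main} and \ref{thm:main2} from Theorem \ref{thm:corr}. The latter is proved in Sections \ref{sec:escape} and \ref{sec:decorr}. From now on $Q$ is a fixed Diophantine form. In particular $A$ is not proportional to a rational matrix.

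\section{Preliminaries}

\subsection{Theta functions on the metaplectic group}

Let $G$ be the connected double cover of the group $\Sp(4,\R)$ of symplectic $4\times4$ matrices, and let $\varpi$ be its Shale--Weil representation. It is unitary on $L^2(\R^2)$ and continuous on the Schwartz space $\cS(\R^2)$. For $B$ symmetric and $\det M>0$ we write
\[
n(B)=\begin{pmatrix}1&B\\0&1\end{pmatrix},\qquad
\bar n(B)=\begin{pmatrix}1&0\\B&1\end{pmatrix},\qquad
d(M)=\begin{pmatrix}M&0\\0&(M\tp)^{-1}\end{pmatrix},
\]
and $a(t)=d(\e^{-t}1)$. The same symbols denote the continuous lifts of these subgroups to $G$. They act by
\begin{equation}
\varpi(n(B))F(y)=\e(\tfrac12yBy\tp)F(y),\qquad
\varpi(d(M))F(y)=(\det M)^{1/2}F(yM).
\end{equation}
The preimage of $\Sp(4,\Z)$ has a subgroup $\Gamma$ of finite index such that, for every $F\in\cS(\R^2)$,
\begin{equation}
\Theta_F(g)=\sum_{m\in\Z^2}[\varpi(g)F](m)
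\end{equation}
is a continuous function on $\Gamma\backslash G$. See \cite{LV} for these facts. With $R=\e^t$ we have
\begin{equation}\label{eq:thetaS}
\Theta_F\big(n(2\xi A)a(t)\big)=R^{-1}S_R(\xi).
\end{equation}

If $F$ is admissible, then $Q$ has no critical point on $\supp F$. Hence
\begin{equation}\label{eq:K}
K(x)=\int_{\R^2}F(y)\e(xQ(y))\dd y\quad\text{lies in }\cS(\R),\qquad I_R(\xi)=R^2K(R^2\xi).
\end{equation}
In particular $D_R-S_R\to0$ uniformly outside every neighbourhood of $0$.

\subsection{Equidistribution of expanding horocycles}

For an invertible symmetric matrix $B$, the map
\[
\iota_B\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}
=\begin{pmatrix}\alpha1&\beta B\\\gamma B^{-1}&\delta1\end{pmatrix}
\]
embeds $\SL(2,\R)$ in $\Sp(4,\R)$. We work in two settings.
\begin{enumerate}
\item[(a)] The space is $\Gamma\backslash G$ with base point $x=\Gamma$. The group $H$ is the connected lift of the image of $\iota_{2A}$, and $u(\xi)=n(2\xi A)$.
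\item[(b)] The space is $(\Gamma\backslash G)^2$ with base point $x=(\Gamma,\Gamma n(2sA))$. The group $H$ is the connected lift of the image of $(\iota_{2A},\iota_{2rA})$, and $u(\xi)=(n(2\xi A),n(2r\xi A))$. Here $a(t)$ is embedded diagonally.
\end{enumerate}
In both settings $H$ is locally isomorphic to $\SL(2,\R)$, has finite centre, and contains $u(\xi)$ and $a(t)$. Moreover
\begin{equation}\label{eq:commute}
u(\xi)a(t)u(\sigma)=u(\xi+\e^{-2t}\sigma)a(t).
\end{equation}

\begin{thm}[Ratner \cite{Ratner}, Shah {\cite[Theorem 1.4]{Shah96}}]\label{thm:RS}
In either setting there is a closed connected subgroup $L\supset H$ such that $\overline{xH}=xL$. This orbit carries an $L$-invariant probability measure $\nu$, which is ergodic for $H$. For $w\in L^1(\R)$ and bounded continuous $\varphi$,
\begin{equation}\label{eq:RS}
\lim_{t\to\infty}\int_\R w(\xi)\varphi(xu(\xi)a(t))\dd\xi=\int_\R w(\xi)\dd\xi\int\varphi\dd\nu .
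\end{equation}
\end{thm}

By the Howe--Moore theorem \cite{HM}, the flows $u(\sigma)$ and $a(t)$ are mixing for $\nu$. We write $L_0,\nu_0$ for the objects in setting (a), and $L_{r,s},\nu_{r,s}$ for those in setting (b). It follows from \eqref{eq:RS}, by an affine change of variable, that both marginals of $\nu_{r,s}$ equal $\nu_0$.

The next lemma is a qualitative version of \cite[Lemma 3.1]{Venkatesh}.

\begin{lem}\label{lem:twist}
For $w\in C_c(\R)$ and bounded continuous $\varphi$,
\[
\int_\R w(\xi)\varphi(xu(\xi)a(t))\e(\tau\xi)\dd\xi=\int_\R w(\xi)\e(\tau\xi)\dd\xi\int\varphi\dd\nu+o(1)
\]
as $t\to\infty$, uniformly in $\tau\in\R$.
\end{lem}

\begin{proof}
We may assume that $\int\varphi\dd\nu=0$. Call the left side $Y(t,\tau)$ and fix $T>0$. Replacing $\xi$ by $\xi+\e^{-2t}\sigma$ and using \eqref{eq:commute}, we get
\[
Y(t,\tau)=\e(\tau\e^{-2t}\sigma)\int_\R w(\xi)\varphi(xu(\xi)a(t)u(\sigma))\e(\tau\xi)\dd\xi+o(1),
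\]
uniformly in $\tau$ and $\sigma\in[0,T]$. Average over $\sigma$, apply the Cauchy--Schwarz inequality in $\xi$, and expand the square. With $\varphi_{\sigma,\sigma'}(z)=\varphi(zu(\sigma))\overline{\varphi(zu(\sigma'))}$ this gives
\[
|Y(t,\tau)|^2\leq\frac{\|w\|_1}{T^2}\int_0^T\!\!\int_0^T\bigg|\int_\R|w(\xi)|\,\varphi_{\sigma,\sigma'}(xu(\xi)a(t))\dd\xi\bigg|\dd\sigma\dd\sigma'+o(1).
\]
The right side is free of $\tau$. By \eqref{eq:RS} and dominated convergence it tends to
\[
\frac{\|w\|_1^2}{T^2}\int_0^T\!\!\int_0^T\bigg|\int\varphi_{\sigma,\sigma'}\dd\nu\bigg|\dd\sigma\dd\sigma',
\]
and by mixing this tends to $0$ as $T\to\infty$.
\end{proof}

\subsection{Rational similarities}

\begin{lem}\label{lem:similar}
\begin{enumerate}
\item[(i)] The form $Q$ has at most four rational isometries, and its multipliers lie in at most two square classes. In particular there is at most one pair $\{p,q\}$ of distinct primes such that $p/q$ is a multiplier.
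\item[(ii)] Each nonzero real number is the value of $Q$ at no more than four points of $\Z^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The matrices $M\in\GL(2,\Q)$ with $MAM\tp=rA$ for some $r$ form a group, and $\det M=\pm r$. It suffices to show that the subgroup on which $\det M=r$ consists of scalars, since its index is at most two. Let $J_0=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The identity $(\det M)(M\tp)^{-1}=J_0MJ_0^{-1}$ shows that an element $M$ of this subgroup commutes with $AJ_0$. If $M$ is not scalar, its commutant is spanned by $1$ and $M$. The traceless matrix $AJ_0$ is then proportional to the rational matrix $M-\frac12(\operatorname{tr}M)1$, which is impossible.

(ii) The rational symmetric matrices $N$ with $\operatorname{tr}(AN)=0$ form a space of dimension at most one. If $Q(m')=Q(m)$, then $m'^{\mathsf T}m'-m\tp m$ lies in this space. If the space is trivial, then $m'=\pm m$. Otherwise let $N$ span it. Then $m'^{\mathsf T}m'=m\tp m+zN$, where $z$ is a root of the polynomial $\det(m\tp m+zN)$. This polynomial has degree at most two. For $m\neq0$ it vanishes identically only if $N$ is proportional to $m\tp m$, and then $Q(m)=0$. Each root determines $m'$ up to sign.
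\end{proof}

\subsection{Forms of signature $(2,2)$}

A real quadratic form $q$ is \emph{extremely well approximable} if for every $N$ there are an integral form $q'$ and a real number $k\geq2$ with $\|q-q'/k\|\leq k^{-N}$.

\begin{thm}[Eskin, Margulis and Mozes {\cite[Theorem 1.3]{EMM05}}]\label{thm:EMM}
Let $q$ have signature $(2,2)$ and not be extremely well approximable. For $V\in C_c(\R^4\setminus\{0\})$ and $\psi\in C_c(\R)$,
\begin{equation}\label{eq:EMM}
\lim_{R\to\infty}\frac1{R^2}\sideset{}{'}\sum_{v\in\Z^4}V(v/R)\psi(q(v))
=\int_\R\psi(z)\dd z\ \lim_{\delta\to0}\frac1{2\delta}\int_{|q(v)|<\delta}V(v)\dd v,
\end{equation}
where the sum omits the points of all rational planes on which $q$ vanishes.
\end{thm}

In \cite{EMM05} the weights are indicator functions of star-shaped regions and of intervals. Such sets determine the limiting measure, so the version above follows by approximation.

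We apply the theorem to
\[
q_r(y,y')=Q(y)-rQ(y'),\qquad r\in\Q_{>0}.
\]
This form has signature $(2,2)$ whether or not $Q$ is definite. Applying \eqref{eq:dioph} to its upper left block shows that it is not extremely well approximable.

\begin{lem}\label{lem:planes}
Let $F$ be admissible and $m,m'\in\Z^2\cap R\supp F$. Suppose that $(m,m')$ lies in a rational plane on which $q_r$ vanishes. Then $r$ is a multiplier, and if $r=1$ then $m'=m$.
\end{lem}

\begin{proof}
Suppose that the plane contains a vector $(0,y)\neq0$. Then $Q(y)=0$ and $yAm'^{\mathsf T}=0$, so $m'$ is proportional to $y$. This contradicts $Q(m')\neq0$. The plane is therefore the graph of a rational matrix $M$ with $Q(y)=rQ(yM)$. Thus $M$ is invertible and $r$ is a multiplier. If $r=1$, then $m'=mM$ and admissibility force $M=1$.
\end{proof}

\section{Asymptotics of $\cN_R(f,h)$}\label{sec:asymp}

In this section we assume Theorem \ref{thm:corr}. All estimates are uniform for $f\in\cM$ and $|h|\leq CR^2$.

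\subsection{Smoothing}

Put $P_\psi(z)=\sum_nf(n)\psi(z-n)$ and
\[
\Delta(F,\psi)=\sum_{m\in\Z^2}F(m/R)P_\psi(Q(m)+h)-\int_{\R^2}F(y/R)P_\psi(Q(y)+h)\dd y.
\]
Theorem \ref{thm:main2} asserts that $\Delta(\mathbf 1_\cB,\mathbf 1_J)=o(R^2)$. We reduce this to the following statement, in which $\hat\psi(\xi)=\int\psi(z)\e(-\xi z)\dd z$.

\begin{prop}\label{prop:smooth}
Let $F$ be admissible. Let $\psi$ be continuous, with $\psi(z)\ll(1+z^2)^{-1}$ and $\hat\psi$ compactly supported. Then $\Delta(F,\psi)=o(R^2)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main2}, assuming Proposition \ref{prop:smooth}]
Let $\epsilon>0$. Consider the points $y$ with $Q(y)\neq0$ that are fixed by no rational isometry other than the identity. By Lemma \ref{lem:similar} they form an open set of full measure. Every smooth function supported close enough to such a point is admissible. A partition of unity therefore gives a finite sum $F_0$ of admissible functions with $\|\mathbf 1_\cB-F_0\|_1<\epsilon$. Since $|P_{\mathbf 1_J}|\leq|J|+1$ and $|\mathbf 1_\cB-F_0|$ is Riemann integrable,
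\[
\Delta(\mathbf 1_\cB-F_0,\mathbf 1_J)\ll\epsilon R^2+o(R^2).
\]
It remains to prove that $\Delta(F,\mathbf 1_J)=o(R^2)$ for admissible $F$.

The Selberg functions \cite{Vaaler} provide $\psi_-\leq\mathbf 1_J\leq\psi_+$, both as in Proposition \ref{prop:smooth}, with $\int(\psi_+-\psi_-)\leq\epsilon$. We have
\[
|P_{\mathbf 1_J}(z)-P_{\psi_+}(z)|\leq\sum_{n\in\Z}(\psi_+-\psi_-)(z-n).
\]
The right side is a trigonometric polynomial, independent of $f$, whose constant term is at most $\epsilon$. Let $\Omega$ be a square containing $\supp F$, and let $k$ be a nonzero integer. Since $Q$ has an irrational coefficient, Weyl's theorem shows that the sum of $\e(kQ(m))$ over $\Z^2\cap R\Omega$ is $o(R^2)$. The corresponding integral is $o(R^2)$ by the Riemann--Lebesgue lemma. Hence
\[
\Delta(F,\mathbf 1_J)-\Delta(F,\psi_+)\ll_F\epsilon R^2+o(R^2).
\]
Apply Proposition \ref{prop:smooth} to $\psi_+$ and let $\epsilon\to0$.
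\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The image under $Q$ of Lebesgue measure on $\cB$ has a density $v\in L^1(\R)$. For $J=[0,1)$ and $h=0$, the main term in \eqref{eq:main2} equals $\int f(\lfloor z\rfloor)v(z/R^2)\dd z$. Let $f$ be $\lambda$ or $\mu$. If $v$ is a step function, this integral is $o(R^2)$ by the prime number theorem. The same follows for every $v\in L^1(\R)$ by approximation.
\end{proof}

\subsection{Correlations along progressions}

Fix $F$ and $\psi$ as in Proposition \ref{prop:smooth}. Implied constants may now depend on $Q$, $C$, $F$ and $\psi$. Define
\begin{equation}\label{eq:E}
\begin{split}
E(n)&=\sum_{m\in\Z^2}F(m/R)\psi(Q(m)+h-n)-\int_{\R^2}F(y/R)\psi(Q(y)+h-n)\dd y\\
&=\int_\R\phi(\xi)\e(-n\xi)\dd\xi,\qquad\text{where }\phi(\xi)=\hat\psi(\xi)\e(h\xi)D_R(\xi).
\end{split}
\end{equation}
Then $\Delta(F,\psi)=\sum_nf(n)E(n)$. Choose $N\asymp R^2$ such that $|Q(y)+h|\leq N/2$ on $R\supp F$. For $|n|>N$ we have $E(n)\ll R^2n^{-2}$, and so
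\begin{equation}\label{eq:tail}
\sum_{|n|>N}|E(n)|\ll1.
\end{equation}

\begin{lem}\label{lem:prog}
Fix positive integers $p$ and $q$. Then
\begin{equation}\label{eq:diag}
\sum_{l\in\Z}|E(pl)|^2=\frac{\|F\|_2^2\|\psi\|_2^2}{p}R^2+o(R^2).
\end{equation}
If $p/q$ is not a multiplier of $Q$, then
\begin{equation}\label{eq:offdiag}
\sum_{l\in\Z}E(pl)\overline{E(ql)}=o(R^2).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:E}, the number $E(pl)$ is the $l$th Fourier coefficient of the continuous periodic function $z\mapsto p^{-1}\sum_{j\in\Z}\phi((z+j)/p)$. Parseval's identity and unfolding give
\begin{equation}\label{eq:parseval}
\sum_{l\in\Z}E(pl)\overline{E(ql)}=\frac1q\sum_{k\in\Z}\int_\R\phi(\xi)\overline{\phi\Big(\frac{p\xi+k}{q}\Big)}\dd\xi.
\end{equation}
Since $\hat\psi$ has compact support, only a fixed finite set of $k$ contributes. The $k$th integral is $\e(-hk/q)$ times the integral on the left of \eqref{eq:corr}, with
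\[
r=\frac pq,\qquad s=\frac kq,\qquad\tau=h(1-r),\qquad w(\xi)=\hat\psi(\xi)\overline{\hat\psi(r\xi+s)}.
\]
By Theorem \ref{thm:corr} the terms with $k\neq0$ are $o(R^2)$, and so is the term $k=0$ if $p/q$ is not a multiplier. If $p=q$, the term $k=0$ gives the main term of \eqref{eq:diag}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:smooth}}

We follow K\'atai \cite{Katai}. The sequence $E(n)$ is not known to be bounded, and \eqref{eq:diag} takes the place of that hypothesis.

Let $\cP$ be a finite set of primes such that no quotient of two distinct elements is a multiplier, and put $\Lambda=\sum_{p\in\cP}1/p$. By Lemma \ref{lem:similar} we can make $\Lambda$ as large as we wish, and we assume $\Lambda\geq1$. Below, $R$ is sufficiently large in terms of $\cP$, and the implied constants do not depend on $\cP$. Set
\[
\omega(n)=\#\{p\in\cP:p\mid n\},\qquad\omega_2(n)=\#\{p\in\cP:p^2\mid n\}.
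\]
Expanding the squares and counting multiples, we find
\[
\sum_{|n|\leq N}(\omega(n)-\Lambda)^2\ll R^2\Lambda,\qquad\sum_{|n|\leq N}\omega_2(n)^2\ll R^2.
\]
We combine these bounds with \eqref{eq:tail} and with the case $p=1$ of \eqref{eq:diag}. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:TK}
\sum_{n\in\Z}|\omega(n)-\Lambda|\,|E(n)|\ll R^2\Lambda^{1/2},\qquad\sum_{n\in\Z}\omega_2(n)|E(n)|\ll R^2.
\end{equation}
Since $f(pl)=f(p)f(l)$ unless $p\mid l$, it follows that
\begin{align*}
\Lambda\,\Delta(F,\psi)&=\sum_{p\in\cP}\sum_{l\in\Z}f(pl)E(pl)+O(R^2\Lambda^{1/2})\\
&=\sum_{|l|\leq N}f(l)\sum_{p\in\cP}f(p)E(pl)+O(R^2\Lambda^{1/2}),
\end{align*}
where we used \eqref{eq:tail} to discard $|l|>N$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:prog}, the squared modulus of the last double sum is at most
\[
(2N+1)\sum_{p,q\in\cP}\bigg|\sum_{l\in\Z}E(pl)\overline{E(ql)}\bigg|\ll R^4\Lambda.
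\]
Thus $\Delta(F,\psi)\ll R^2\Lambda^{-1/2}$ for large $R$. As $\Lambda$ is arbitrary, the proposition follows. \qed

\section{Escape of mass}\label{sec:escape}

Theorem \ref{thm:RS} applies to bounded functions, whereas $\Theta_F$ is unbounded. We show that $\Theta_F$ can be truncated at a small cost in mean square. To this end we compute its mean square along the horocycle and its mean square for $\nu_0$, and find that they agree. Throughout this section $F$ is admissible and $R=\e^t$.

\subsection{The mean square along the horocycle}

\begin{prop}\label{prop:meansq}
Let $w\in C_c(\R)$ and $r\in\Q_{>0}$. Then
\begin{equation}\label{eq:meansq}
\lim_{R\to\infty}\frac1{R^2}\int_\R w(\xi)D_R(\xi)\overline{D_R(r\xi)}\dd\xi=
\begin{cases}
\|F\|_2^2\int_\R w(\xi)\dd\xi&\text{if }r=1,\\
0&\text{if $r$ is not a multiplier.}
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
First let $w=\hat\psi$ with $\psi\in C_c^\infty(\R)$. Then
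\begin{equation}\label{eq:SS}
\int_\R\hat\psi(\xi)S_R(\xi)\overline{S_R(r\xi)}\dd\xi=\sum_{m,m'\in\Z^2}F(m/R)\overline{F(m'/R)}\psi(q_r(m,m')).
\end{equation}
We apply Theorem \ref{thm:EMM} with $V=F\otimes\overline F$. By Fourier inversion, the limit in $\delta$ in \eqref{eq:EMM} equals
\[
c_r=\int_\R K(x)\overline{K(rx)}\dd x,
\]
with $K$ as in \eqref{eq:K}. By Lemma \ref{lem:planes}, the omitted points contribute nothing if $r$ is not a multiplier, and they contribute $\psi(0)\sum_m|F(m/R)|^2$ if $r=1$. After division by $R^2$, the sum \eqref{eq:SS} therefore tends to $\hat\psi(0)c_r$ plus the right side of \eqref{eq:meansq}.

Next, the functions $x\mapsto R^{-2}S_R(x/R^2)$ are uniformly bounded. They are Riemann sums and converge pointwise to $K$. By \eqref{eq:K} and dominated convergence,
\[
\frac1{R^2}\int_\R\hat\psi(\xi)S_R(\xi)\overline{I_R(r\xi)}\dd\xi
=\int_\R\hat\psi\Big(\frac x{R^2}\Big)\frac{S_R(x/R^2)}{R^2}\overline{K(rx)}\dd x\longrightarrow\hat\psi(0)c_r.
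\]
The products $I_R(\xi)\overline{S_R(r\xi)}$ and $I_R(\xi)\overline{I_R(r\xi)}$ give the same limit. The four terms $\hat\psi(0)c_r$ cancel, and \eqref{eq:meansq} holds for $w=\hat\psi$.

To extend the class of test functions, choose $\psi$ with $\hat\psi\geq\mathbf 1_{[0,1]}$. Translating $\hat\psi$ does not change $|\psi|$. So \eqref{eq:SS} with $r=1$, Theorem \ref{thm:EMM} and Lemma \ref{lem:planes} show that $\int_{\xi_0}^{\xi_0+1}|S_R|^2\ll R^2$ uniformly in $\xi_0$. Also $\int_\R|I_R|^2\ll R^2$ by \eqref{eq:K}. By the Cauchy--Schwarz inequality, the normalized integral in \eqref{eq:meansq} is thus
\[
\ll_r\sup_\xi(1+\xi^2)|w(\xi)|
\]
uniformly for $R\geq1$. Every $w\in C_c(\R)$ is a limit in this norm of functions $\hat\psi$ with $\psi\in C_c^\infty(\R)$. This completes the proof.
\end{proof}

\subsection{The mean square on the orbit closure}

\begin{prop}\label{prop:norm}
We have $\int|\Theta_F|^2\dd\nu_0=\|F\|_2^2$.
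\end{prop}

\begin{proof}
Let $\chi\in C_c(\Gamma\backslash G)$ with $0\leq\chi\leq1$. By \eqref{eq:RS}, \eqref{eq:thetaS} and Proposition \ref{prop:meansq},
\[
\int\chi|\Theta_F|^2\dd\nu_0\leq\lim_{R\to\infty}\frac1{R^2}\int_1^2|S_R(\xi)|^2\dd\xi=\|F\|_2^2.
\]
This gives the upper bound, and shows that $|\Theta_F|^2$ is integrable.

For the lower bound we use Margulis' method of thickening an orbit and applying mixing. The closure $\mathbb T$ of $\{\Gamma n(2\xi A):\xi\in\R\}$ is a compact torus contained in the orbit $\Gamma L_0$. Let $\cO$ be a small compact neighbourhood of the identity in $L_0$, and give $\mathbb T$ and $\cO$ their normalized Haar measures. The image of the product measure under $(z,g)\mapsto zg$ has a bounded density with respect to $\nu_0$. Since $a(t)$ is mixing and $|\Theta_F|^2\in L^1(\nu_0)$,
\begin{equation}\label{eq:thicken}
\int|\Theta_F|^2\dd\nu_0=\lim_{t\to\infty}\int_\cO\int_{\mathbb T}|\Theta_F(zga(t))|^2\dd z\dd g.
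\end{equation}

Fix $g\in\cO$ and write $g=n(B)d(M)\bar n(B')$ with $M$ close to $1$. Then
\[
ga(t)=n(B)a(t)d(M)\bar n(\e^{-2t}B').
\]
The functions $F_t=\varpi(d(M)\bar n(\e^{-2t}B'))F$ converge in $\cS(\R^2)$ to $F_\infty=\varpi(d(M))F$. The limit has the same $L^2$ norm as $F$, and it is admissible if $\cO$ is small enough. The integral over $\mathbb T$ is the mean value of an almost periodic function of $\xi$, so Parseval's identity gives
\begin{equation}\label{eq:torus}
\int_{\mathbb T}|\Theta_F(zga(t))|^2\dd z
=\frac1{R^2}\sum_{v\in Q(\Z^2)}\bigg|\sum_{Q(m)=v}\e(\tfrac12mBm\tp)F_t(m/R)\bigg|^2.
\end{equation}

Discard the term $v=0$. What remains is the square of a seminorm of $F_t$. By Lemma \ref{lem:similar}(ii), the square of the same seminorm of $F_t-F_\infty$ is at most
\[
\frac4{R^2}\sum_{m\in\Z^2}|(F_t-F_\infty)(m/R)|^2,
\]
which tends to $0$. We may therefore replace $F_t$ by $F_\infty$. Now expand the square. The terms $m=m'$ contribute $\|F\|_2^2+o(1)$. The other terms have $q_1(m,m')=0$, and by Lemma \ref{lem:planes} they lie in no rational plane on which $q_1$ vanishes. Theorem \ref{thm:EMM}, with $\psi\geq0$, $\psi(0)=1$ and $\int\psi$ arbitrarily small, shows that there are $o(R^2)$ of them.

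Thus the lower limit of \eqref{eq:torus} is at least $\|F\|_2^2$ for every $g\in\cO$. Fatou's lemma in \eqref{eq:thicken} completes the proof.
\end{proof}

\subsection{Truncation}

\begin{prop}\label{prop:trunc}
Let $\chi\in C_c(\Gamma\backslash G)$ with $0\leq\chi\leq1$, and put $\varphi=\chi\Theta_F$. For every compact interval $U$,
\begin{equation}\label{eq:trunc}
\lim_{t\to\infty}\int_U\big|R^{-1}D_R(\xi)-\varphi(\Gamma n(2\xi A)a(t))\big|^2\dd\xi=|U|\int|\Theta_F-\varphi|^2\dd\nu_0.
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $0\notin U$. By \eqref{eq:thetaS} and \eqref{eq:K} we may replace $R^{-1}D_R(\xi)$ by $\Theta_F(n(2\xi A)a(t))$. Write
\[
|\Theta_F-\varphi|^2=|\Theta_F|^2-(2\chi-\chi^2)|\Theta_F|^2.
\]
The integral of the first term along the horocycle tends to $|U|\int|\Theta_F|^2\dd\nu_0$ by Propositions \ref{prop:meansq} and \ref{prop:norm}. The second term is continuous and compactly supported, so \eqref{eq:RS} applies to it. This proves \eqref{eq:trunc} when $0\notin U$.

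In general, Proposition \ref{prop:meansq} and the boundedness of $\varphi$ show that the range $|\xi|\leq\delta$ contributes $O_{F,\chi}(\delta)$ to the upper limit. Now let $\delta\to0$.
\end{proof}

\section{Decorrelation}\label{sec:decorr}

We now prove Theorem \ref{thm:corr}, working in setting (b) with $R=\e^t$.

\subsection{Existence of the limit}

Define
\begin{equation}\label{eq:b}
b(r,s)=\int\Theta_F(z_1)\overline{\Theta_F(z_2)}\dd\nu_{r,s}(z_1,z_2).
\end{equation}
Both marginals of $\nu_{r,s}$ equal $\nu_0$, so the integral converges absolutely by Proposition \ref{prop:norm}.

Given $0<\epsilon<1$, choose $\varphi=\chi\Theta_F$ as in Proposition \ref{prop:trunc} with $\|\Theta_F-\varphi\|_{L^2(\nu_0)}<\epsilon$. Put $\Phi(z_1,z_2)=\varphi(z_1)\overline{\varphi(z_2)}$. Then $\int\Phi\dd\nu_{r,s}=b(r,s)+O(\epsilon)$. Observe that
\[
xu(\xi)a(t)=\big(\Gamma n(2\xi A)a(t),\ \Gamma n(2(r\xi+s)A)a(t)\big).
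\]
By Propositions \ref{prop:meansq} and \ref{prop:trunc} and the Cauchy--Schwarz inequality, the left side of \eqref{eq:corr} equals
\[
\int_\R w(\xi)\Phi(xu(\xi)a(t))\e(\tau\xi)\dd\xi+O(\epsilon)+o(1),
\]
uniformly in $\tau$, with an implied constant independent of $\chi$. We apply Lemma \ref{lem:twist} to $\Phi$ and let $\epsilon\to0$. This proves \eqref{eq:corr}.

Comparing the case $s=\tau=0$ with Proposition \ref{prop:meansq}, we see that $b(1,0)=\|F\|_2^2$, and that $b(r,0)=0$ if $r$ is not a multiplier. It remains to treat $s\neq0$.

\subsection{Additional invariance}

\begin{lem}\label{lem:extra}
If $s\neq0$, there is a nonzero symmetric matrix $B$ such that $L_{r,s}$ contains $(1,n(\sigma B))$ for all $\sigma\in\R$.
\end{lem}

\begin{proof}
Put $g=(1,n(2sA))$ and $L'=gL_{r,s}g^{-1}$. The orbit of the identity coset under $L'$ is the closure of its orbit under $gHg^{-1}$, a group generated by unipotent one-parameter subgroups. The same holds after projection to $(\Sp(4,\Z)\backslash\Sp(4,\R))^2$. By \cite[Proposition 3.2]{Shah91}, the image of $L'$ is the identity component of the real points of the smallest algebraic $\Q$-subgroup containing the image of $gHg^{-1}$. In particular the Lie algebra $\mathfrak l'$ of $L'$ is defined by linear equations with rational coefficients.

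The one-parameter group $ga(t)g^{-1}$ lies in $L'$. Its generator is
\begin{equation}\label{eq:generator}
\left(\begin{pmatrix}-1&0\\0&1\end{pmatrix},\begin{pmatrix}-1&4sA\\0&1\end{pmatrix}\right)\in\mathfrak l'.
\end{equation}
The matrix $A$ has an irrational entry and $s$ is a nonzero rational number. Hence there is a $\Q$-linear map $\ell:\R\to\Q$ such that $\ell(1)=0$ and $B=\ell(4sA)\neq0$, where $\ell$ is applied to each entry. Applying $\ell$ entrywise preserves the solutions of rational linear equations. So \eqref{eq:generator} yields
\[
\left(0,\begin{pmatrix}0&B\\0&0\end{pmatrix}\right)\in\mathfrak l'.
\]
Thus $(1,n(\sigma B))\in L'$. These elements commute with $g$, so they also lie in $L_{r,s}$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:corr}}

Let $s\neq0$ and let $B$ be given by Lemma \ref{lem:extra}. The measure $\nu_{r,s}$ is invariant under $(1,n(\sigma B))$, and
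\[
\Theta_F(zn(\sigma B))=\Theta_{\varpi(n(\sigma B))F}(z).
\]
Translating the integrand of \eqref{eq:b} and averaging over $\sigma\in[0,T]$, we obtain
\[
b(r,s)=\int\Theta_F(z_1)\overline{\Theta_{F^T}(z_2)}\dd\nu_{r,s}(z_1,z_2),\qquad
F^T(y)=\frac{F(y)}T\int_0^T\e(\tfrac12\sigma yBy\tp)\dd\sigma.
\]
The function $F^T$ is smooth and supported in $\supp F$, so it is admissible. By the Cauchy--Schwarz inequality and Proposition \ref{prop:norm},
\[
|b(r,s)|\leq\|F\|_2\|F^T\|_2.
\]
Since $yBy\tp\neq0$ for almost every $y$, dominated convergence gives $\|F^T\|_2\to0$ as $T\to\infty$. Hence $b(r,s)=0$. \qed

\end{document}
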